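\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\ep}{\epsilon}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\osc}{\mathrm{osc}_M}
\newcommand{\op}{\omega_{\phi}}
\newcommand{\kahler}{\mathbb{K}}
\newcommand{\KE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcounter{remark}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{Q.E.D.\end{trivlist}}
\newenvironment{remark}{\addtocounter{remark}{1}\begin{trivlist}
\item[\hskip \labelsep {\bfseries Remark \thesection.\theremark}]}{\end{trivlist}}

\begin{document}

\centerline{\bf SHARP PROPERNESS OF THE CHEN-TIAN ENERGY FUNCTIONALS}

\bigskip
\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
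{\bf Abstract.} \ Song and Weinkove proved that on a Fano K\"ahler-Einstein manifold the Chen-Tian functional $E_1$ is nonnegative and, in the absence of holomorphic vector fields, proper with respect to the Aubin-Yau functional $J$. We determine the optimal $L^p$ form of these results. In complex dimension $n$ we show that $E_1 \ge c \min(D, D^2)$, where $D$ is the $L^{n/(n-2)}$ distance to the set of K\"ahler-Einstein metrics. On surfaces, $D$ is the $C^0$ distance between potentials. On every such manifold, none of the three exponents can be improved. We also show that $E_k$ controls the $L^{n/(n-k-1)}$ distance, on a class containing all metrics with Ricci curvature at least $-\lambda$, for any $\lambda<2/(k-1)$. This exponent is again optimal on that class. For metrics with nonnegative Ricci curvature, every $E_k$ controls the oscillation of the potential and the diameter.

\bigskip
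\noindent {\it Mathematical Subject Classification: 32Q20 (Primary), 32W20, 53C21 (Secondary)}

\section{Introduction}

The existence of a K\"ahler-Einstein metric on a Fano manifold $M$ is reflected in the behavior of energy functionals on the space of K\"ahler metrics. Bando and Mabuchi \cite{BaMb} showed that such metrics are unique up to automorphisms, and bounded the Mabuchi energy from below. Tian \cite{Ti2} (see also \cite{TiZh}) characterized existence by properness when there are no holomorphic vector fields. In their work on the K\"ahler-Ricci flow, Chen and Tian \cite{ChTi} introduced functionals $E_0, \ldots, E_n$, of which $E_0$ is the Mabuchi energy.

Song and Weinkove \cite{SoWe} studied these functionals on a K\"ahler-Einstein manifold. They proved that $E_k \ge 0$ on metrics with nonnegative Ricci curvature, that $E_1 \ge 0$ on all metrics, and that
$$E_1 \ge c J^{\delta} - C$$
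for some $\delta=\delta(n)>0$ if there are no holomorphic vector fields. Here $J$ is the Aubin-Yau functional.

Several refinements are known. Pali \cite{Pa} found that $E_1 - 2E_0$ is the Dirichlet energy of the Ricci potential, and Li \cite{Li} and Rubinstein \cite{Ru} extended this formula to all $k$. Li deduced that $E_k \ge (k+1)E_0$ when the Ricci curvature is at least $-2/(k-1)$. Rubinstein proved the properness of every $E_k$ on metrics with positive Ricci curvature, and showed that for $k \ge 2$ there is in general no lower bound without a restriction on the metrics. Phong, Song, Sturm and Weinkove \cite{PSSW} obtained $\delta=1$ for the Mabuchi energy, and hence for $E_1$. Darvas and Rubinstein \cite{DaRu} showed that in the presence of holomorphic vector fields it is not always enough to restrict to invariant potentials, and proved the linear bound for $J$ minimized over the automorphism group.

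The functional $J$ is essentially an $L^1$ norm of the potential. Di Nezza, Guedj and Lu \cite{DGL} proved that a bound on the entropy, which is the leading term of $E_0$, gives a bound in $L^{n/(n-1)}$, and that this is sharp. All of these estimates pass from $E_0$ to $E_k$ by discarding the difference $E_k - (k+1)E_0$. In this paper we find what this difference controls. Each step from $E_k$ to $E_{k+1}$ turns out to lower $1/p$ by exactly $1/n$, as in the Sobolev embedding theorem.

We now give the statements. Throughout, $M$ is a Fano manifold of dimension $n \ge 2$ which admits a K\"ahler-Einstein metric. Let $\kahler$ be the space of K\"ahler metrics in $2\pi c_1(M)$, let $V$ be their volume, and let $\KE \subset \kahler$ be the set of K\"ahler-Einstein metrics. We write $dd^c = \sqrt{-1}\partial\overline{\partial}$ and $\op = \omega + dd^c \phi$. The functional $E_k$ on $\kahler$ is determined by its variation
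$$\frac{d}{dt} E_k(\op) = \frac{k+1}{V} \int_M (\Delta_{\phi} \dot{\phi})\, \Rc(\op)^k \wedge \op^{n-k} - \frac{n-k}{V} \int_M \dot{\phi}\, \big(\Rc(\op)^{k+1} - \op^{k+1}\big) \wedge \op^{n-k-1}$$
and an additive constant. It is constant on $\KE$ \cite[Lemma 3.3]{SoWe}, and we normalize it to vanish there. For $1 \le p < \infty$ put
$$D_p(\omega, \op) = \inf_{a \in \mathbf{R}} \left( \frac{1}{2V} \int_M |\phi - a|^p (\omega^n + \op^n) \right)^{1/p}, \qquad D_{\infty}(\omega, \op) = \frac12\, \osc\, \phi .$$
These quantities increase with $p$, and $J \le 2D_1$. For finite $p$, Darvas \cite{Da} showed that $D_p$ is uniformly equivalent to the $L^p$ Finsler distance between potentials modulo constants. Finally, set
$$D_p(\omega') = \inf_{\omega \in \KE} D_p(\omega, \omega'), \qquad
p_k = \frac{n}{n-k-1} \ \textrm{ for } k \le n-2, \qquad p_{n-1} = p_n = \infty.$$

Our first theorem gives the nonnegativity of $E_1$, the case of equality and properness in a single inequality.

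\begin{theorem} \label{theorem1}
There is a constant $c>0$, depending only on $M$, such that for all $\omega' \in \kahler$,
$$E_1(\omega') \ge c \min (D, D^2), \qquad \textrm{where } D = D_{p_1}(\omega'), \quad p_1 = \frac{n}{n-2}.$$
In particular, if $n=2$ then every $\omega' \in \kahler$ can be written as $\omega + dd^c\phi$ with $\omega \in \KE$ and
$$\osc\, \phi \le C \big( E_1(\omega') + E_1(\omega')^{1/2} \big).$$
\end{theorem}

For $\lambda \ge 0$, let $\kahler_{k,\lambda}$ be the set of $\omega' \in \kahler$ for which the $(n-1,n-1)$-forms
\begin{equation} \label{eqnclass}
(\Rc(\omega') + \lambda \omega')^i \wedge \omega'^{\,n-1-i}, \qquad 0 \le i \le k-1,
\end{equation}
are nonnegative. This is all of $\kahler$ when $k \le 1$. It always contains $\kahler_{k,0}$, and also every metric with $\Rc(\omega') \ge -\lambda \omega'$. Theorem \ref{theorem1} is the case $k=1$ of the following.

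\begin{theorem} \label{theorem2}
Let $0 \le k \le n$. Let $0 \le \lambda < 2/(k-1)$ if $k \ge 2$, and $\lambda=0$ otherwise. There is a constant $c>0$, depending only on $M$ and $\lambda$, such that for all $\omega' \in \kahler_{k,\lambda}$,
$$E_k(\omega') \ge c \min (D, D^{\gamma}), \qquad \textrm{where } D = D_{p_k}(\omega').$$
Here $\gamma = 2$ if $k=1$ or $2k<n$, and $\gamma = n+1$ otherwise.
\end{theorem}

The exponents $p_k$, $1$ and $2$ are optimal on every $M$.

\begin{theorem} \label{theorem3}
Let $0 \le k \le n-1$. There are sequences $\omega_i$ in $\kahler_{k,0}$ of each of the following kinds.
\begin{enumerate}
\item[(i)] Given $p>p_k$, if $k \le n-2$: $E_k(\omega_i) \rightarrow 0$ and $D_p(\omega_i) \rightarrow \infty$.
\item[(ii)] $D_1(\omega_i) \rightarrow \infty$ and $E_k(\omega_i) \le C D_1(\omega_i)$.
\item[(iii)] $0< D_1(\omega_i) \rightarrow 0$ and $E_k(\omega_i) \le C D_1(\omega_i)^2$.
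\end{enumerate}
\end{theorem}

The metrics in (i) have some negative Ricci curvature. On the smaller class considered in \cite[Theorem 1.1]{SoWe}, one can take $p=\infty$ for every $k$.

\begin{theorem} \label{theorem4}
There are constants $c, C>0$, depending only on $M$, such that every $\omega' \in \kahler$ with $\Rc(\omega') \ge 0$ satisfies, for $k=0, \ldots, n$,
$$E_k(\omega') \ge c \left( D_{\infty}(\omega') + \mathrm{diam}(M, \omega')^2 \right) - C.$$
\end{theorem}

\begin{remark}
By Theorems \ref{theorem1} and \ref{theorem3}, $E_1$ is proper modulo automorphisms for Mabuchi's $L^2$ distance if and only if $n \le 4$. It is proper for the $C^0$ norm if and only if $n=2$, whereas the Mabuchi energy does not control the $C^0$ norm in any dimension $n \ge 2$. For $k=0$, the role of the exponent $p_0$ was discovered in \cite{DGL}.
\end{remark}

\begin{remark}
The converse of Theorem \ref{theorem1} is contained in \cite[Theorem 1.4]{SoWe}. Thus a Fano manifold without holomorphic vector fields is K\"ahler-Einstein if and only if $E_1 \ge c\, D_{p_1}(\omega_0, \cdot) - C$, where $\omega_0 \in \kahler$ is any fixed metric.
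\end{remark}

\begin{remark}
Two points are left open, both for $k \ge 2$. We do not claim that $\gamma = n+1$ is the best exponent when $2k \ge n$; this only concerns small values of $E_k$. Also, for $\Rc(\omega') \ge -\frac{2}{k-1}\omega'$ we only obtain the exponent $p_0$, by combining Li's inequality with the case $k=0$.
\end{remark}

Section 2 collects the facts we need about the functionals. In section 3 we choose a K\"ahler-Einstein metric with respect to which the entropy is bounded by $E_0$. Section 4 contains the main estimate: if the set where $\log(\op^n/\omega^n)$ is of size $2^j$ has volume $m_j$, then $E_k$ bounds $\sum 2^j m_j^{1-k/n}$, up to exponentially small terms. For each $j$ we solve an auxiliary Monge-Amp\`ere equation and compare its solution with a potential of the \emph{Ricci form}. The use of auxiliary equations to prove estimates follows Chen and Cheng \cite{ChCh}, Guo, Phong and Tong \cite{GPT} and Guo, Phong, Song and Sturm \cite{GPSS}. In section 5 we add up the same auxiliary solutions to form a barrier for $\phi$, which proves Theorems \ref{theorem1} and \ref{theorem2}. Theorems \ref{theorem3} and \ref{theorem4} are proved in sections 6 and 7.

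\section{Properties of the functionals and of the Monge-Amp\`ere equation}

\noindent
{\it 2.1 The entropy and the $I$, $J$ functionals}
\bigskip

\noindent
By \cite{BaMb}, $\KE$ is a single orbit of $\mathrm{Aut}^0(M)$. It is a finite dimensional manifold whose tangent space at $\omega$ is $\ker(\Delta+1)$, where $\Delta = \mathrm{tr}_{\omega} dd^c$. Since all its elements are biholomorphically isometric, our constants $c, C$ will not depend on the choice of $\omega \in \KE$.

For $\omega \in \KE$, let $P(M,\omega)$ be the set of smooth $\phi$ with $\op>0$. Given such a $\phi$ we write
$$d\mu = \frac{\omega^n}{V}, \qquad d\nu = \frac{\op^n}{V} = e^u d\mu, \qquad H = H(\omega, \op) = \int_M u \, d\nu .$$
The norm of $L^q(\mu)$ is denoted by $\| \cdot \|_q$. Recall that
$$I(\omega, \op) = \int_M \phi \, (d\mu - d\nu) = \frac{1}{V} \sum_{i=0}^{n-1} \int_M d\phi \wedge d^c \phi \wedge \omega^i \wedge \op^{n-1-i},$$
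and that $J$ and $I-J$ both lie between $I/(n+1)$ and $I$. The functional $I$ is symmetric and defined for any pair of metrics in $\kahler$. It is at most $2D_1$, and $I(\cdot, \omega')$ is a proper function on $\KE$ \cite[section 6]{BaMb}. By \cite[Theorem 1.8]{BBEGZ},
\begin{equation} \label{eqntriangle}
I(\omega_1, \omega_3) \le C \big(I(\omega_1, \omega_2) + I(\omega_2, \omega_3)\big).
\end{equation}
The Mabuchi energy is nonnegative and is given by
\begin{equation} \label{eqnE0}
E_0(\op) = H - (I-J)(\omega,\op).
\end{equation}
In particular $I \le (n+1)H$.

\bigskip
\noindent
{\it 2.2 A formula for $E_k$}
\bigskip

\noindent
The function $f = -u-\phi$ satisfies $\Rc(\op) = \op + dd^c f$. The formula of Pali, Li and Rubinstein (\cite{Pa}, \cite[section 3.1]{Li}, \cite{Ru}) is
\begin{equation} \label{eqnEk}
E_k(\op) = (k+1) E_0(\op) + \frac{1}{V} \sum_{i=0}^{k-1} (k-i) \int_M df \wedge d^c f \wedge \Rc(\op)^i \wedge \op^{n-1-i}.
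\end{equation}
Let $k$ and $\lambda$ be as in Theorem \ref{theorem2}, let $\op \in \kahler_{k,\lambda}$, and put
$$\rho = \frac{\Rc(\op) + \lambda \op}{1+\lambda}.$$
For $k \ge 2$, all derivatives of the monic polynomial $Q(x) = \sum_{i<k} (k-i)x^i$ are nonnegative at $-2/(k-1)$ \cite[Lemma A.1]{Li}. Hence $Q^{(i)}(-\lambda)>0$ for $i \le k-1$. Expanding $Q$ about $-\lambda$ in (\ref{eqnEk}), we obtain for every $k$,
\begin{equation} \label{eqnEk2}
E_k(\op) \ge (k+1) E_0(\op) + c \sum_{i=0}^{k-1} \int_M df \wedge d^c f \wedge \rho^i \wedge \op^{n-1-i},
\end{equation}
and each term on the right is nonnegative.

Suppose $k \ge 1$. Condition (\ref{eqnclass}) says that the restriction of $\rho$ to any complex hyperplane in a tangent space lies in the closed G\aa rding cone $\overline{\Gamma}_{k-1}$. By G\aa rding's inequality \cite{Ga} on each hyperplane,
\begin{equation} \label{eqngarding}
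\alpha_1 \wedge \cdots \wedge \alpha_{k-1} \wedge \op^{n-k} \ge 0
\end{equation}
whenever each $\alpha_i$ is the sum of a semipositive form and a nonnegative multiple of $\rho$. For two such forms $\alpha, \beta$ we write
$$S(\alpha, \beta) = \sum_{i=0}^{k-1} \alpha^i \wedge \beta^{k-1-i} \wedge \op^{n-k} = k \int_0^1 (\tau \alpha + (1-\tau)\beta)^{k-1} \wedge \op^{n-k} \, d\tau \ \ge 0.$$
Thus $(\alpha^k - \beta^k) \wedge \op^{n-k} = (\alpha - \beta) \wedge S(\alpha, \beta)$.

\bigskip
\noindent
{\it 2.3 Auxiliary metrics}
\bigskip

\noindent
Tian's estimate \cite{Ti1} states that for $\psi \in P(M,\omega)$ with $\sup \psi \ge 0$,
\begin{equation} \label{eqnalpha}
\mu \{ \psi \le -s \} \le C e^{-cs}.
\end{equation}
We need Ko\l odziej's estimate with logarithmic dependence on the density.

\begin{lemma} \label{lemmaaux}
Let $q>1$ and let $G \ge 0$ be bounded and upper semicontinuous, with $\int_M G \, d\mu \le \frac12$. Then there exists $\psi \in P(M,\omega)$ with
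$$\omega_{\psi}^n > G\, \omega^n, \qquad -C_q \log (2 + \|G\|_q) \le \psi \le 0.$$
\end{lemma}
\begin{proof}
Approximating $G$ from above and adding a constant, we find a smooth $\tilde{G}>G$ with $\int \tilde{G} \, d\mu = 1$ and $\|\tilde{G}\|_q \le \|G\|_q+2$. By Yau's theorem \cite{Ya} we can solve $\omega_{\psi}^n = \tilde{G}\omega^n$ with $\sup \psi=0$. Fix $1<r<q$ and let $\Omega = \{\psi \le -s\}$, where $s = C \log(2+\|G\|_q)$. For $C$ large, (\ref{eqnalpha}) and H\"older's inequality give $\|\tilde{G} 1_{\Omega}\|_r \le \frac12$.

Repeating the construction with $\tilde{G}1_{\Omega}$ and $r$ in place of $G$ and $q$, we obtain $\psi'$ with $\omega_{\psi'}^n > \omega_{\psi}^n$ on $\Omega$. Its density is bounded in $L^r$, so $-C \le \psi' \le 0$ by \cite{Ko}. At a minimum point of $\psi - \psi'$ we have $\omega_{\psi} \ge \omega_{\psi'}$, so this point is not in $\Omega$. Hence $\psi \ge \psi' - s \ge -C-s$.
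\end{proof}

\section{The Mabuchi energy and the entropy}

We use the following theorem of Darvas and Rubinstein \cite[Theorem 2.4]{DaRu}:
\begin{equation} \label{eqnDR}
E_0(\omega') \ge c \inf_{\omega \in \KE} J(\omega, \omega') - C.
\end{equation}
This preparatory section removes the additive constant, by a compactness argument of the type introduced by Bianchi and Egnell \cite{BiEg}.

\begin{lemma} \label{lemmaentropy}
For every $\omega' \in \kahler$ there exists $\omega \in \KE$ with $H(\omega, \omega') \le C E_0(\omega')$.
\end{lemma}
\begin{proof}
Choose $\omega \in \KE$ minimizing $(I-J)(\omega, \omega')$. By (\ref{eqnE0}) it also minimizes $H(\omega, \omega')$, and it is enough to show that $I(\omega, \omega') \le CE_0(\omega')$. Suppose this fails. After applying automorphisms, we have a fixed $\omega$ which is the minimizer for each term of a sequence $\omega_{\phi_i}$, with
$$\int_M \phi_i \, d\mu=0, \qquad \delta_i^2 := I(\omega, \omega_{\phi_i})>0, \qquad E_0(\omega_{\phi_i}) = o(\delta_i^2).$$
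By (\ref{eqnDR}) the $\delta_i$ are bounded. Hence $E_0(\omega_{\phi_i}) \rightarrow 0$ and the entropies are bounded.

Let $Z_i = \int e^{-\phi_i} d\mu$. The Ding functional $F(\phi_i) = J(\omega, \omega_{\phi_i}) - \log Z_i$ is nonnegative \cite{DiTi}. By (\ref{eqnE0}), $E_0 - F = \int (u_i + \phi_i + \log Z_i) \, d\nu_i$, which is the entropy of $\nu_i$ relative to $Z_i^{-1} e^{-\phi_i}\mu$. Using Pinsker's inequality we get
\begin{equation} \label{eqnpinsker}
F(\phi_i) = o(\delta_i^2), \qquad \| e^{u_i} - Z_i^{-1} e^{-\phi_i} \|_1 = o(\delta_i).
\end{equation}

We first show that $\delta_i \rightarrow 0$ along a subsequence. Sets of bounded entropy are relatively compact in the strong topology \cite[Theorem 2.17]{BBEGZ}. So we may assume that $\phi_i$ converges to a potential $\phi_{\infty}$ of finite energy, with $I(\omega_{\phi_{\infty}}, \omega_{\phi_i}) \rightarrow 0$ and with weak convergence of the Monge-Amp\`ere measures. Moreover $e^{-\phi_i} \rightarrow e^{-\phi_{\infty}}$ in $L^q$ for every finite $q$ \cite[Proposition 1.4]{BBEGZ}. By (\ref{eqnpinsker}), $\phi_{\infty}$ solves the K\"ahler-Einstein equation, and so it is smooth \cite{Ko}, \cite{SzTo}. The minimality of $\omega$ gives $\delta_i^2 \le (n+1) I(\omega_{\phi_{\infty}}, \omega_{\phi_i}) \rightarrow 0$.

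The functions $\phi_i/\delta_i$ are bounded in $W^{1,2}$, so a subsequence converges to some $\xi$ in $L^r$, for some $r>2$. Since $e^{|\phi_i|}$ is bounded in every $L^q$, H\"older's inequality gives
\begin{equation} \label{eqntaylor}
\| e^{-\phi_i} - 1 + \phi_i \|_1 \le C \|\phi_i\|_r^2 = O(\delta_i^2).
\end{equation}
Thus $Z_i = 1 + O(\delta_i^2)$, and $(e^{u_i}-1)/\delta_i \rightarrow -\xi$ in $L^1$ by (\ref{eqnpinsker}). On the other hand, for any smooth $\chi$, integration by parts gives
$$\int_M \chi (e^{u_i}-1) \, d\mu = \int_M \phi_i \Delta \chi \, d\mu - \frac{1}{V} \sum_{l=0}^{n-2} (n-1-l) \int_M d\phi_i \wedge d^c \phi_i \wedge dd^c \chi \wedge \omega_{\phi_i}^l \wedge \omega^{n-2-l}.$$
The last sum is $O(\delta_i^2)$. Hence $\Delta \xi = -\xi$, that is, $\xi$ is tangent to $\KE$ at $\omega$.

The derivative of $H(\cdot, \omega_{\phi_i})$ in the direction $\xi$ is $-\int \Delta \xi \, d\nu_i = \int \xi (e^{u_i}-1) \, d\mu$, and it vanishes by minimality. Dividing by $\delta_i$ and passing to the limit, we find $\xi=0$. Now (\ref{eqntaylor}) gives $\log Z_i = o(\delta_i^2)$. So $J = F + \log Z_i = o(\delta_i^2)$, which contradicts $J \ge I/(n+1)$.
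\end{proof}

\section{The estimate for the volume form}

In this section and the next, $k$ and $\lambda$ are as in Theorem \ref{theorem2} and $\omega' \in \kahler_{k,\lambda}$. We take $\omega$ from Lemma \ref{lemmaentropy} and write $\omega' = \op$ with $\int \phi \, d\mu=0$. Put $E = E_k(\omega')$. By (\ref{eqnEk2}),
\begin{equation} \label{eqnHI}
H + I \le CE.
\end{equation}
If $E=0$ then $\phi=0$, so we assume that $E>0$.

For $j = 0,1,2,\ldots$ define
$$A_j = \{ 2^j \le u \le 2^{j+1} \}, \qquad m_j = \nu(A_j).$$
Only finitely many of these closed sets are nonempty. Let $N=40n$. We call $j$ \emph{heavy} if $m_j \ge e^{-N2^j}$, and \emph{light} otherwise. For heavy $j$, apply Lemma \ref{lemmaaux} to $G = e^u 1_{A_j}/(2m_j)$, which is at most $e^{(N+2)2^j}$. We obtain $\psi_j \in P(M,\omega)$ and a uniform constant $C_1 \ge 1$ with
\begin{equation} \label{eqnpsij}
-C_1 2^j \le \psi_j \le 0, \qquad \omega_{\psi_j}^n > \frac{\op^n}{2m_j} \quad \textrm{on } A_j.
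\end{equation}
The main result of this section is the following.

\begin{proposition} \label{propvolume}
$\displaystyle \sum_{j \ \mathrm{heavy}} 2^j m_j^{1-k/n} \le CE.$
\end{proposition}

Before proving it we need two lemmas. Define
$$w = \min(|u|,1), \qquad h = \frac{u + \lambda(\sup \phi - \phi)}{1+\lambda}.$$
Then $\rho = \omega - dd^c h$, and $h + \phi$ differs from $-f/(1+\lambda)$ by a constant. Since $\lambda<2$, we have $h \ge u/3$ wherever $u \ge 0$.

\begin{lemma} \label{lemmaelementary}
For $a>0$ and $q>n$,
\begin{equation} \label{eqnelem1}
\int_M w^2 (d\mu + d\nu) \le CE, \qquad \int_{\{u \ge a\}} u \, d\nu \le C_a E, \qquad \|\phi\|_{2n/(n-1)} \le CE^{1/2},
\end{equation}
\begin{equation} \label{eqnelem2}
\sup \phi \le C_q \|w\|_q, \qquad \int_M (h-a)_+ \, d\nu \le C_a E.
\end{equation}
\end{lemma}
\begin{proof}
We have $H = \int (ue^u - e^u+1) \, d\mu$. The integrand is at least $cw^2(1+e^u)$ everywhere, and at least $c_a ue^u$ where $u \ge a$. This gives the first two inequalities. The third is the Sobolev inequality, since $\|\nabla \phi\|_2^2 \le CI$.

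By the arithmetic-geometric means inequality, $\Delta \phi \ge n(e^{u/n}-1) \ge -nw$. The bound for $\sup \phi$ follows from Green's formula. In particular $(\sup \phi)^{n+1} \le CE$, and so $(\sup \phi - a/2)_+ \le C_aE$. Next, integrating by parts,
$$\int_M (-\phi - a/2)_+ \, d\nu \le \int_M (-\phi - a/2)_+ \, d\mu + I \le C_a \|\phi\|_2^2 + I \le C_aE.$$
Finally, $h$ is a convex combination of $u$ and $\sup \phi - \phi$, so that
$$(h-a)_+ \le (u-a)_+ + (\sup \phi - a/2)_+ + (-\phi - a/2)_+.$$
Integrating gives the last inequality.
\end{proof}

The next lemma is a version of (\ref{eqntriangle}) for the three forms $\omega$, $\op$ and $\rho$, the last of which need not be positive.

\begin{lemma} \label{lemmatriangle}
If $k \ge 1$ then
$$\int_M dh \wedge d^c h \wedge \big( S(\omega, \rho) + S(\omega, \op) \big) \le CE.$$
\end{lemma}
\begin{proof}
For $(s,t)$ in the triangle $\{s, t \ge 0, \ s+t \le 1\}$, let
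$$v = -s\phi - t(h+\phi), \qquad \alpha = \op + dd^c v = (1-s-t)\op + s\omega + t\rho.$$
Consider
$$\Pi(s,t) = \int_0^1 \int_M v \, \big( \op^k - (\op + \tau dd^c v)^k \big) \wedge \op^{n-k} \, d\tau,$$
which is a polynomial in $(s,t)$ of degree at most $k+1$. Along a line on which $v$ has derivative $\dot{v}$, its first and second derivatives are
$$\int_M \dot{v} \, (\op^k - \alpha^k) \wedge \op^{n-k} \qquad \textrm{and} \qquad k \int_M d\dot{v} \wedge d^c \dot{v} \wedge \alpha^{k-1} \wedge \op^{n-k}.$$
By (\ref{eqngarding}), $\Pi$ is convex on the triangle. It vanishes at the origin together with its gradient. By Taylor's formula, (\ref{eqnHI}) and (\ref{eqnEk2}),
$$\Pi(1,0) \le \int_M d\phi \wedge d^c \phi \wedge S(\omega, \op) \le CE, \qquad \Pi(0,1) \le \int_M df \wedge d^c f \wedge S(\rho, \op) \le CE.$$
Hence $0 \le \Pi \le CE$ on the triangle. All norms on the polynomials of degree at most $k+1$ are equivalent, so the second derivatives of $\Pi$ are also bounded there by $CE$. In the direction $(1,-1)$ we have $\dot{v} = h$. Therefore $\int dh \wedge d^c h \wedge \alpha^{k-1} \wedge \op^{n-k} \le CE$ for every $\alpha$ as above. Now integrate along the two edges which meet at $\alpha=\omega$.
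\end{proof}

\begin{proof}[Proof of Proposition \ref{propvolume}]
For $k=0$ this is contained in (\ref{eqnelem1}), so let $k \ge 1$. Fix a heavy $j$ and put $T=2^j$ and $\ep = 1/(12C_1)$. Define
$$v = h + \ep \psi_j, \qquad \sigma = (1-\ep)\omega + \ep\, \omega_{\psi_j}.$$
Then $\sigma - \rho = dd^c v$ and $h - T/12 \le v \le h$. In particular $v \ge T/4$ on $A_j$. Choose a smooth function $\chi$ with $0 \le \chi' \le 9$ which equals $0$ on $(-\infty, T/8]$ and $T$ on $[T/4, \infty)$.

Write $\sigma^k - \omega^k = (\sigma^k - \rho^k) - (\omega^k - \rho^k)$ and integrate by parts:
\begin{eqnarray*}
\int_M \chi(v) (\sigma^k - \omega^k) \wedge \op^{n-k} & = & \int_M \chi(v) \big( dd^c v \wedge S(\sigma, \rho) - dd^c h \wedge S(\omega, \rho) \big) \\
& = & \int_M \chi'(v) \big( - dv \wedge d^c v \wedge S(\sigma, \rho) + dv \wedge d^c h \wedge S(\omega, \rho) \big).
\end{eqnarray*}
Since $\sigma \ge \omega/2$, (\ref{eqngarding}) gives $S(\sigma, \rho) \ge 2^{1-k} S(\omega, \rho)$. By the Cauchy-Schwarz inequality, the right hand side is at most
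$$2^{k-3} \int_M \chi'(v) \, dh \wedge d^c h \wedge S(\omega, \rho).$$
Note that $\chi'(v) \neq 0$ only where $T/8<h<T/3$, and that $\chi(v) \le T 1_{\{h>T/8\}}$.

On $A_j$ we have $\chi(v) = T$. Moreover, by (\ref{eqnpsij}) and the arithmetic-geometric means inequality,
$$\sigma^k \wedge \op^{n-k} \ge \ep^k \omega_{\psi_j}^k \wedge \op^{n-k} \ge \ep^k (2m_j)^{-k/n} \op^n \quad \textrm{on } A_j.$$
Combining these facts, we obtain
$$c\, 2^j m_j^{1-k/n} \le 2^j \int_{\{h > 2^j/8\}} \omega^k \wedge \op^{n-k} + \int_{\{2^j/8 < h < 2^j/3\}} dh \wedge d^c h \wedge S(\omega, \rho).$$

We now sum over the heavy $j$. Each point lies in at most two of the sets in the second integral, so these terms contribute at most $CE$ by Lemma \ref{lemmatriangle}. For the first integral, observe that $\sum_{j \ge 0} 2^j 1_{\{h>2^j/8\}} \le 32 (h-a)_+$ with $a=1/16$, and that
$$\int_M (h-a)_+ \, \omega^k \wedge \op^{n-k} = \int_M (h-a)_+ \, \op^n + \int_{\{h>a\}} dh \wedge d^c \phi \wedge S(\omega, \op).$$
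The first term on the right is at most $CE$ by (\ref{eqnelem2}). So is the second, by the Cauchy-Schwarz inequality, Lemma \ref{lemmatriangle} and (\ref{eqnHI}).
\end{proof}

\section{Properness of the $E_k$ functionals}

In this section we prove Theorem \ref{theorem2}, and with it Theorem \ref{theorem1}. Write $p=p_k$.

The light sets are harmless. Let $L$ be the union of the $A_j$ with $j$ light, and let $b = \mu\{u \ge 1\}$. For light $j$ we have $\mu(A_j) \le b^{1-5/N} m_j^{5/N} \le b^{1-5/N} e^{-5 \cdot 2^j}$. Since $e^{2u} \le e^{4 \cdot 2^j}$ on $A_j$, summing gives
\begin{equation} \label{eqnlight}
\int_L e^{2u} \, d\mu \le b^{1-5/N} \le 1.
\end{equation}
Set
$$q = n+\frac12, \qquad g = w + e^{u/n}1_L, \qquad \kappa = \|g\|_q + E^{1/n}.$$
By (\ref{eqnlight}),
\begin{equation} \label{eqnkappa}
\kappa \le \|w\|_q + b^{(1-5/N)/q} + E^{1/n}.
\end{equation}
By (\ref{eqnelem1}), $\|w\|_q^q$ and $b$ are at most $CE$. As $(1-5/N)/q \ge 1/(n+1)$, it follows that
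\begin{equation} \label{eqnkappa2}
\kappa \le CE^{1/(n+1)} \qquad \textrm{if } E \le 1.
\end{equation}

\begin{lemma} \label{lemmapotential}
There are a uniform constant $E_* \in (0,1]$ and a number $R \ge \sup \phi$ such that $R \le C\kappa$ if $E \le E_*$, $R \le CE$ if $E>E_*$, and the following hold.
\begin{enumerate}
\item[(i)] If $k \ge n-1$ then $\phi \ge -R - CE$.
\item[(ii)] If $k \le n-2$ then $\| (\phi+R)_- 1_{\{u \ge 1\}} \|_{L^p(\nu)} \le CE$, where $x_- = \max(-x,0)$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{theorem2}]
It suffices to show that $D_p(\omega, \op) \le C(E + E^{1/\gamma})$.

Suppose that $k \le n-2$. We have $|\phi| \le R + (\phi+R)_-$. Also $\nu \le e\mu$ on $\{u<1\}$, and $\nu\{u \ge 1\} \le \min(1, CE)$. Hence
\begin{equation} \label{eqnDp}
D_p(\omega, \op) \le C\|\phi\|_p + CR \min(1,E)^{1/p} + CE.
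\end{equation}
By (\ref{eqnalpha}) and (\ref{eqnelem2}), $\|\phi\|_r \le C_r$ for all finite $r$. This settles the case $E>E_*$. Let $E \le E_*$, so that $R \le CE^{1/(n+1)}$. Since $p \le n$, interpolating between $\|\phi\|_2 \le CE^{1/2}$ and $\|\phi\|_r \le C_r$ for large $r$ gives $\|\phi\|_p \le CE^{1/(n+1)}$. This proves the estimate with $\gamma = n+1$.

If $2k<n$ then $p \le 2n/(n-1)$. Hence $\|\phi\|_p \le CE^{1/2}$ by (\ref{eqnelem1}), and $\frac{1}{n+1} + \frac1p \ge \frac12$. So (\ref{eqnDp}) gives the estimate with $\gamma=2$.

Suppose next that $k \ge n-1$. Then $\osc\, \phi \le 2R + CE$, and the estimate with $\gamma = n+1$ follows from (\ref{eqnkappa2}).

It remains to obtain $\gamma=2$ when $k=1$ and $n=2$. For this we show that $\kappa \le CE^{1/2}$. Here $h=u$, and Lemma \ref{lemmatriangle} gives $\int dw \wedge d^c w \wedge \op \le CE$. Since $dw=0$ where $|u|>1$, this implies $\int |\nabla w|^2_{\op} \, d\mu \le CE$. By (\ref{eqnelem1}), (\ref{eqnHI}) and the Cauchy-Schwarz inequality, we also have
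$$\int_M w^2 \, \omega \wedge \op = \int_M w^2 \op^2 + 2 \int_M w \, dw \wedge d^c \phi \wedge \op \le CE.$$
Using $|\nabla w|^2_{\omega} \le |\nabla w|^2_{\op} \mathrm{tr}_{\omega} \op$, we get
$$\int_M |\nabla (w^2)|_{\omega} \, d\mu \le 2 \left( \int_M |\nabla w|^2_{\op} \, d\mu \right)^{1/2} \left( \int_M w^2 \, \mathrm{tr}_{\omega}\op \, d\mu \right)^{1/2} \le CE.$$
The embedding $W^{1,1} \subset L^{4/3}$ on $(M,\omega)$ now gives $\|w\|_{8/3} \le CE^{1/2}$, and hence $b \le CE^{4/3}$. Since $q = \frac52 < \frac83$, $N=80$ and $\frac43 \cdot \frac{15}{16} \cdot \frac25 = \frac12$, it follows from (\ref{eqnkappa}) that $\kappa \le CE^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmapotential}]
Put $t_j = (4m_j)^{1/n}$. By (\ref{eqnelem1}) we have $m_j \le C2^{-j}E$, so for any $j_0 \ge 0$,
\begin{equation} \label{eqntj}
\sum_{j \ge j_0} t_j \le C (2^{-j_0}E)^{1/n}.
\end{equation}

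\medskip
\noindent
{\it Step 1.} We find a set $\Lambda$ of heavy indices, numbers $s,t>0$ with $\tau := t + \sum_{j \in \Lambda} t_j \le 1$, and $\eta \in P(M,\omega)$ with $-C \le \eta \le 0$, such that on the set $\Omega = \{\phi \le -s\}$,
\begin{equation} \label{eqnbarrier}
\big( (1-\tau)\omega + t\omega_{\eta} \big)^n > (1 + 1_{\{u \ge 1\}})\, \op^n \qquad \textrm{outside } \bigcup_{j \in \Lambda} A_j.
\end{equation}

Suppose first that $E \le E_*$, and let $\Lambda$ consist of all heavy indices. As $\|\phi\|_1 \le CE^{1/2} \le C\kappa$, we can choose $s = C\kappa$ with $\mu(\Omega) \le 12^{-n}$. The function
$$G = 4^{-n} (g/\kappa + 12 \cdot 1_{\Omega})^n$$
satisfies $\int G \, d\mu \le 2^{-n}$ and $\|G\|_{q/n} \le C$. Let $\eta$ be given by Lemma \ref{lemmaaux}. By (\ref{eqntj}) we can take $t = C_2 \kappa$, with $C_2 \ge 8$ and $t \ge \sum t_j$. By (\ref{eqnkappa2}), we can fix $E_*$ so small that $\tau \le 2t \le 1$. On $\Omega$, Minkowski's determinant inequality gives
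$$\left( \frac{((1-\tau)\omega + t\omega_{\eta})^n}{\omega^n} \right)^{1/n} > 1 - 2t + \frac{t}{4} \left( \frac{g}{\kappa} + 12 \right) \ge 1+2g.$$
Where $u<1$ we have $1+2g \ge 1+2w \ge e^u$, and on $L$ we have $(1+2g)^n \ge 2e^u$. This proves (\ref{eqnbarrier}).

Now suppose that $E>E_*$. By (\ref{eqntj}) there is $j_0 \ge 0$ with $2^{j_0} \le CE$ and $\sum_{j \ge j_0} t_j \le \frac12$. Let $\Lambda$ be the set of heavy $j \ge j_0$ and let $t=\frac12$. The complement of $\bigcup_{j \in \Lambda} A_j$ is contained in the closed set $Z = \{u \le 2^{j_0}\} \cup L$, and $\|e^u 1_Z\|_2 \le e^{2^{j_0}}+1$ by (\ref{eqnlight}). Take $s = C2^{j_0}$ with $C$ large. By (\ref{eqnalpha}) and H\"older's inequality, $G = 2^{n+1} e^u 1_{Z \cap \Omega}$ satisfies $\|G\|_{3/2} \le \frac12$. Lemma \ref{lemmaaux} provides $\eta$ with $(t\omega_{\eta})^n > 2\op^n$ on $Z \cap \Omega$, and (\ref{eqnbarrier}) follows.

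In both cases, set $R = s + t \sup|\eta| + \sup \phi$. It satisfies the required bounds, by (\ref{eqnelem2}).

\medskip
\noindent
{\it Step 2.} From now on, $j$ ranges over $\Lambda$. For each integer $l \ge 0$ define
$$\Psi_l = t\eta + \sum_{j<l} t_j \psi_j, \qquad U_l = \{ \phi < \Psi_l - s \} \subset \Omega, \qquad B_l = \bigcup_{j \ge l} A_j, \qquad M_l = \sum_{j \ge l} m_j.$$
Then $\omega_{\Psi_l} \ge (1-\tau)\omega + t\omega_{\eta} + \sum_{j<l} t_j \omega_{\psi_j}$. By (\ref{eqnpsij}), $\omega_{\Psi_l}^n > 2\op^n$ on $A_j$ for $j<l$. Together with (\ref{eqnbarrier}), this gives
$$\omega_{\Psi_l}^n > (1 + 1_{\{u \ge 1\}} - 2 \cdot 1_{B_l}) \, \op^n \qquad \textrm{on } U_l.$$
The comparison principle states that $\int_{U_l} \omega_{\Psi_l}^n \le \int_{U_l} \op^n$. Therefore
\begin{equation} \label{eqnUl}
\nu (U_l \cap \{u \ge 1\}) \le 2M_l.
\end{equation}
Moreover, for large $l$ the set $B_l$ is empty, and the strict inequality forces the open set $U_l$ to be empty.

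By (\ref{eqnpsij}), $U_l$ contains every point at which $(\phi+R)_- > C_1 \sum_{j<l} 2^j t_j$. It follows that
\begin{equation} \label{eqnlayers}
(\phi+R)_- \le C_1 \sum_{l \in \Lambda} 2^l t_l \, 1_{U_l}.
\end{equation}
If $k \ge n-1$ then $t_l \le Cm_l^{1-k/n}$, and (i) follows from Proposition \ref{propvolume}. If $k \le n-2$ then $\frac1n + \frac1p = 1 - \frac{k}{n}$. By (\ref{eqnUl}), (\ref{eqnlayers}) and the triangle inequality, the norm in (ii) is at most
$$C \sum_{l \in \Lambda} 2^l m_l^{1/n} M_l^{1/p} \le C \sum_{l \in \Lambda} 2^l M_l^{1-k/n} \le C \sum_{l \ge 0} 2^l \sum_{j \ge l} m_j^{1-k/n} \le 2C \sum_j 2^j m_j^{1-k/n}.$$
Proposition \ref{propvolume} completes the proof.
\end{proof}

\section{Optimality of the exponents}

We now prove Theorem \ref{theorem3}. Fix $\omega \in \KE$. Parts (i) and (ii) will follow from the next lemma. It produces metrics containing a neck of area about $\ep$ and conformal length $T$. Radial examples of a similar kind are used in \cite{DGL} for the entropy. Here we must also keep the curvature condition (\ref{eqnclass}).

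\begin{lemma} \label{lemmaneck}
For all small $\ep>0$ and all large $T$ there is a metric $\op \in \kahler_{n-1,0}$ such that, for $0 \le k \le n-1$ and $1 \le p \le \infty$,
$$E_k(\op) \le C(\ep^{n-k}T + \ep^{1/n}), \qquad D_p(\op) \ge c\, \ep^{1+n/p}\, T - C.$$
The constants are independent of $\ep$ and $T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem3}]
Note that $\kahler_{n-1,0} \subset \kahler_{k,0}$. If $p>p_k$, choose $\theta$ with $1+n/p<\theta<n-k$, put $T=\ep^{-\theta}$ and let $\ep \rightarrow 0$. This gives (i). For (ii), fix $\ep$ and let $T \rightarrow \infty$.

For (iii), let $\xi$ be an eigenfunction of $-\Delta$ with eigenvalue greater than $1$. For small $t>0$ the metric $\omega_{t\xi}$ has positive Ricci curvature. We have $D_1(\omega_{t\xi}) = O(t)$, and $E_k(\omega_{t\xi}) = O(t^2)$ because $\omega$ is a critical point. Suppose that $\omega_{\psi} \in \KE$ and that $d = \int |t\xi - \psi| (\omega_{t\xi}^n + \omega_{\psi}^n)$ is $O(t)$. Then $\|\psi\|_1 = O(t)$, and $I(\omega, \omega_{\psi}) \rightarrow 0$ by (\ref{eqntriangle}). Hence $\omega_{\psi} \rightarrow \omega$ in the manifold $\KE$. Since $\xi$ is orthogonal to the constants and to the tangent space of $\KE$, we get $\int \xi \psi \, d\mu = O(t^2)$. Thus $t\|\xi\|_2^2 \le Cd + O(t^2)$, which shows that $D_1(\omega_{t\xi}) \ge ct$.
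\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaneck}]
{\it Step 1: a model on $\mathbf{C}^n$.} We use Calabi's ansatz \cite{Ca}. Let $s = \log|z|^2$ and $\omega_0 = dd^c|z|^2$. For a metric $dd^c\Phi(s)$, put $x = \Phi'(s)$ and regard $\Theta = \Phi''(s)$ as a function of $x$. The logarithm of $(dd^c \Phi)^n/\omega_0^n$ is $\log(x^{n-1}\Theta) - ns$. Its derivative in $s$ is $-y$, where
$$y(x) = n - x^{1-n}(x^{n-1}\Theta)'.$$
The Ricci eigenvalues are $y/x$, with multiplicity $n-1$, and $y'(x)$.

Define
$$y_0(x) = x(1+x)^{-1-1/n}, \qquad Y(x) = \int_0^1 t^{n-1} y_0(tx) \, dt, \qquad a_* = 1/\max Y.$$
Then $Y(0)=0$ and $|(x\partial_x)^l Y| \le C_l x^{-1/n}$ for all $l \ge 0$. For $a_*/2 \le a < a_*$ take
$$\Theta = x(1-aY)>0, \qquad \textrm{so that} \quad y = ay_0.$$
Define $s$ and $\Phi$ by $ds = dx/\Theta$ and $d\Phi = x \, ds$, with $s - \log x \rightarrow 0$ as $x \rightarrow \infty$. Both $s - \log x$ and $\Phi$ are smooth in $x$ up to $x=0$. So $dd^c\Phi$ is a smooth K\"ahler metric on $\mathbf{C}^n$.

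Fix $0<x_1<x_2$ such that all maximum points of $Y$ lie in $(x_1,x_2)$, and let $T = s(x_2)-s(x_1)$. This depends continuously on $a$ and tends to infinity as $a \rightarrow a_*$, so it takes every large value. Outside $(x_1,x_2)$ we have $1-aY \ge c$, uniformly in $a$. Hence there is $r_0$, independent of $a$, such that on $\{|z| \ge r_0\}$ we have $x \ge x_2$, the function $x$ is comparable to $|z|^2$, the metric is uniformly equivalent to $\omega_0$, and
\begin{equation} \label{eqnzeta}
|\nabla^l \zeta| \le C_l |z|^{2-2/n-l}, \qquad \textrm{where } \zeta = \Phi - |z|^2.
\end{equation}
Here $\Phi$ is normalized so that $\zeta=0$ on $\{|z|=r_0\}$. On $\{|z| \le r_0\}$ we have $x \le C$ and $\int x \, ds \le CT$.

The Ricci eigenvalues are $y/x$ times $(1, \ldots, 1, \vartheta)$, where $\vartheta = xy'/y \in [-1/n,1]$. For $1 \le i \le n-2$, the $i$th elementary symmetric function of any $n-1$ of the numbers $1, \ldots, 1, \vartheta$ is at least
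$$\binom{n-2}{i} - \frac1n \binom{n-2}{i-1} > 0.$$
So the model satisfies (\ref{eqnclass}) strictly, with $k=n-1$ and $\lambda=0$. By compactness, the condition survives a small relative change of the metric and of the Ricci form. By (\ref{eqngarding}), it also survives the addition of a semipositive form to the Ricci form.

\medskip
\noindent
{\it Step 2: gluing.} The metric $\omega$ is real analytic, so near a point of $M$ there are Bochner coordinates. In these, $\omega = dd^c(|z|^2+K)$, where $K$ contains only terms of degree at least two in both $z$ and $\overline{z}$. The pluriharmonic function $\log(\omega^n/\omega_0^n) + |z|^2+K$ then has no purely holomorphic terms, and so it vanishes.

Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $\delta>0$ be small. Put
$$r = r_0\sqrt{\ep}, \qquad \zeta_{\ep}(z) = \ep\, \zeta(z/\sqrt{\ep}), \qquad \phi = \chi(|z|/\delta)\, \zeta_{\ep} - \chi(|z|/r)\, K.$$
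On the \emph{core} $\{|z| \le r\}$, the form $\op$ is the rescaled model $\omega_{\ep} = \omega_0 + dd^c\zeta_{\ep}$. There we evaluate $x$, $y$ and $s$ at $z/\sqrt{\ep}$.

On $\{r \le |z| \le \delta\}$ we have $\op = \omega_{\ep} + \beta$, where $\beta = dd^c\big((1-\chi(|z|/r))K\big)$. Let $\varsigma = (\ep/|z|^2)^{1/n}$. For $l \le 2$,
$$|\nabla^l \beta| \le C|z|^{2-l}, \qquad |\nabla^l dd^c \zeta_{\ep}| \le C\varsigma |z|^{-l},$$
and $|\Rc(\omega_{\ep})|$ is comparable to $\varsigma|z|^{-2}$. The smooth function $\log\det(1+A+B) - \log\det(1+A) - \log\det(1+B)$ vanishes when $A=0$ and when $B=0$. Applying this to $A = dd^c\zeta_{\ep}$ and $B=\beta$, we find
$$\Rc(\op) = \Rc(\omega_{\ep}) + \Rc(\omega_0+\beta) + O(\varsigma).$$
The middle term equals $\omega>0$ for $|z| \ge 2r$, and is $O(1)=O(\varsigma)$ for $r \le |z| \le 2r$. Apart from a semipositive form, the relative changes in the metric and in the Ricci form are therefore $O(\delta^2)$. We fix $\delta$ so that $\op$ is positive and satisfies (\ref{eqnclass}) in this region. Outside $\{|z|<\delta\}$, $\phi$ tends smoothly to zero with $\ep$, uniformly in $T$. Hence $\op \in \kahler_{n-1,0}$ for small $\ep$.

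\medskip
\noindent
{\it Step 3: the energy.} We use (\ref{eqnEk}) together with $E_0 \le H$. On $\{r \le |z| \le 2\delta\}$ the metrics $\op$ and $\omega_0$ are uniformly equivalent, and by (\ref{eqnzeta}),
$$|u| \le C\varsigma, \qquad |\nabla f| \le C\varsigma|z|^{-1}, \qquad |\Rc(\op)| \le C|z|^{-2}.$$
As $k \le n-1$, this region contributes at most $C\int \varsigma |z|^{2-2n} \omega_0^n \le C\ep^{1/n}$.

The core has $\nu$-measure at most $C\ep^n$, and on it $u \le C + \int y \, ds \le CT$. It therefore contributes at most $C\ep^nT$ to $H$. By our choice of coordinates, on the core $f = -\log(\omega_{\ep}^n/\omega_0^n) - |z|^2 - \zeta_{\ep}$. This is a function of $s$ with derivative $y - \ep x$. So for $i \le k-1$,
$$\int_{\{|z| \le r\}} df \wedge d^c f \wedge \Rc(\op)^i \wedge \op^{n-1-i} = (2\pi)^n \int (y-\ep x)^2 y^i (\ep x)^{n-1-i} \, ds \le C\ep^{n-k}T.$$
This proves the bound for $E_k$.

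\medskip
\noindent
{\it Step 4: the distance.} We have $|\phi| \le C$ outside the core, and $-C-C\ep T \le \phi \le C$ on it. Hence $I(\omega, \op) \le C(1+\ep^{n+1}T)$. The part $\{x \le x_1\}$ of the core has $\nu$-measure $(2\pi \ep x_1)^n/V$, and on it $\phi \le C - \ep x_1T$.

Let $\omega_{\psi} \in \KE$, with any normalization of $\psi$. Let $d$ be the norm of $\phi-\psi$ in $L^p$ of the measure $(\op^n + \omega_{\psi}^n)/2V$. Green's formula for the two K\"ahler-Einstein metrics, followed by (\ref{eqntriangle}), gives
$$\osc\, \psi \le C + I(\omega, \omega_{\psi}) \le C(1 + d + \ep^{n+1}T).$$
There is a point of $\{x \le x_1\}$ at which $|\phi-\psi| \le C\ep^{-n/p}d$. There is also a point outside the support of $\phi$ at which $|\psi| \le Cd$. Comparing the two,
$$\ep x_1 T - C \le C\ep^{-n/p}d + \osc\, \psi \le C(\ep^{-n/p}d + 1 + \ep^{n+1}T).$$
For small $\ep$ the last term can be absorbed, and we obtain $d \ge c\, \ep^{1+n/p}T - C$.
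\end{proof}

\section{Metrics with nonnegative Ricci curvature}

\begin{proof}[Proof of Theorem \ref{theorem4}]
Let $\Rc(\omega') \ge 0$ and write $\omega' = \op$, with $\omega$ as in Lemma \ref{lemmaentropy}. By (\ref{eqnEk}) we have $E_k(\omega') \ge (k+1)E_0(\omega') \ge cH$. So it is enough to show that
$$\osc\, \phi + \ell^2 \le C(1+H), \qquad \textrm{where } \ell = \mathrm{diam}(M, \op).$$

Take balls of radius $\ell/4$ about two points at distance $\ell$. By the Bishop-Gromov inequality, each has $\nu$-measure at least $4^{-2n}$. Choose a smooth function $v$ with $1 \le v \le 2$ and $|\nabla v|_{\op} \le C/\ell$, such that $v \le 4/3$ on one ball and $v \ge 5/3$ on the other. Let $n' = n/(n-1)$ and $a = \|v\|_{L^{n'}(\nu)}$. By the strict convexity of $x^{n'}$, we have $a - \int v \, d\nu \ge c(n)>0$.

Solve $\omega_{\psi}^n = (v/a)^{n'} \op^n$. Since $\omega_{\psi}^n \le 4\op^n$, we have $H(\omega, \omega_{\psi}) \le C(1+H)$. By (\ref{eqnE0}) and (\ref{eqntriangle}), $I(\op, \omega_{\psi}) \le C(1+H)$. The arithmetic-geometric means inequality gives $\omega_{\psi} \wedge \op^{n-1} \ge (v/a)^{1/(n-1)} \op^n$. Therefore
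$$c(n) \le \frac{1}{V} \int_M v \, (\omega_{\psi} - \op) \wedge \op^{n-1} = -\frac{1}{V} \int_M dv \wedge d^c(\psi-\phi) \wedge \op^{n-1} \le \frac{C}{\ell}\, I(\op, \omega_{\psi})^{1/2}.$$
Hence $\ell^2 \le C(1+H)$.

Because $\Rc(\op) \ge 0$, the Green's function of $\op$ is bounded below by $-C(n)\ell^2/V$ \cite[Theorem 3.2]{BaMb}. As $\Delta_{\phi}\phi \le n$, we get $\inf \phi \ge \int \phi \, d\nu - C\ell^2$. Also $\sup \phi \le \int \phi \, d\mu + C$. Subtracting, $\osc\, \phi \le I + C(1+\ell^2) \le C(1+H)$.
\end{proof}

\end{document}
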